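\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{Linear superposition of wavepackets\\ by the method of majorants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the superposition principle of Babin and Figotin for
nonlinear dispersive systems in $\R^d$ and on the lattice $\Z^d$. The principle
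says that wavepackets with different group velocities evolve almost
independently on the time scale of nonlinear effects. We show that for
arbitrary initial data with integrable Fourier transforms the deviation from
linear superposition is bounded by an explicit integral over pairs of initial
data. The bound is obtained by majorizing the Picard iterations. For two
wavepackets the integral is estimated by a change of one variable. The argument
gives the original error estimate, and it requires neither non-resonance
conditions nor smoothness of the coefficients of the nonlinearity.
\end{abstract}

\section{Introduction}

We consider waves in $\R^d$ or on $\Z^d$, $d\geq 1$, which obey a translation
invariant evolution equation
\begin{equation}
\partial_\tau \mathbf U=-\frac{\ii}{\varrho}\mathbf L\mathbf U
+\mathbf F(\mathbf U),\qquad
\mathbf U|_{\tau=0}=\mathbf h_1+\dots+\mathbf h_N .  \label{intro}
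\end{equation}
Here (i) $\mathbf U$ takes values in $\mathbb C^{2J}$; (ii) $\mathbf L$ is a
matrix Fourier multiplier with real eigenvalues; (iii) $\mathbf F$ is a
polynomial, possibly nonlocal, nonlinearity; (iv) $\varrho>0$ is small. Each
$\mathbf h_l$ is a \emph{wavepacket}: it lies essentially in one spectral band,
and its Fourier transform is concentrated at a distance of order $\beta\ll1$
from two points $\pm k_{*l}$.

Let $\mathbf U_l$ be the solution with the initial value $\mathbf h_l$ alone.
Babin and Figotin \cite{BF1} proved the following \emph{superposition
principle}. If the wavepackets are generic and $\beta^2\leq C_1\varrho$, then
\begin{equation}
\mathbf U=\mathbf U_1+\dots+\mathbf U_N+\mathbf D,\qquad
\sup_{0\leq\tau\leq\tau_*}\|\hat{\mathbf D}(\tau)\|_{L_1}
\leq C_\epsilon\frac{\varrho}{\beta^{1+\epsilon}}|\ln\beta| ,
\label{principle}
\end{equation}
where the hat denotes the Fourier transform, $\epsilon>0$ is arbitrarily small,
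and $\tau_*>0$ is independent of $\beta,\varrho,\epsilon$. Genericity means
that the group velocities are distinct and that the harmonics of each
wavepacket satisfy a non-resonance condition, or else a condition of complete
degeneracy. Our purpose is to prove (\ref{principle}) by elementary means.

We know of two earlier proofs in this generality. The one in \cite{BF1} expands
the solution in a series indexed by trees. Its terms are classified by their
resonance properties, their supports and $k$-gradients are estimated by
induction, and the series is truncated at an order comparable to $|\ln\beta|$.
The second proof \cite{BF3}, given for particle-like wavepackets in $\R^d$,
builds on the preservation theory of \cite{BF2}. It approximates
(\ref{intro}) by a wavepacket interaction system, averages that system, shows
that the wavepackets stay localized, and finally decouples them. Both proofs
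have to show that a wavepacket keeps its structure under the nonlinear flow,
and both impose conditions on resonances. The role of distinct group velocities
was pointed out earlier in \cite{Kal}. For particular wave equations, weak
interaction has been established by constructing approximate solutions, see
\cite{PW}, \cite{CCSU}. The latter paper also computes the envelope shift
caused by a collision, a finer question that we do not address.

The present proof does not follow the structure of an evolving wavepacket. We
write a wave as an integral of oscillations $\ee^{-\ii\lambda\tau/\varrho}$
with slowly varying amplitudes, and we record only a bound $H(k,\lambda)$ for
the amplitudes. For the linear evolution of $\mathbf h_l$ this bound is an
explicit function $g_l$, carried by a layer of thickness $\varrho$ along the
dispersion surfaces. Multiplication of waves convolves their bounds, and
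Duhamel's integral multiplies a bound by a constant. Hence every Picard
iteration for $\mathbf U_l$ has a bound $\mu*g_l$, and every cross term has a
bound $\mu*g_l*g_{l'}$ with $l\neq l'$, where $\mu$ stands for a measure of
bounded mass. When the group velocities differ, the two layers are transversal
and $g_l*g_{l'}$ is spread out in $\lambda$. So only a small part of its mass
can be in resonance with any given frequency. \emph{This property is
translation invariant, and therefore it survives convolution with $\mu$.} All
the nonlinear dynamics is contained in $\mu$, of which we need only the mass.

The ingredients of the argument have the following sources.
\begin{itemize}
\item The setting, and the observation that one pair of distinct wavepackets
makes a whole cross term small, come from \cite{BF1}. Majorants go back to
Cauchy, and scalar ones are used in \cite{BF1} to sum the series.
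\item Representations by absolutely summable oscillations with slow amplitudes
were developed by Joly, M\'etivier and Rauch \cite{JMR} and, for a continuous
set of frequencies, by Lannes \cite{Lan}.
\item The propagation of a bound on the time derivative of an amplitude is a
form of the bounded derivative principle of Kreiss \cite{Kre}. A related
estimate in the Wiener algebra appears in \cite{CL}.
\item Weights measuring the distance to a dispersion surface, and bilinear
estimates for transversal surfaces, are familiar from Bourgain's work
\cite{Bou1}, \cite{Bou2}.
\end{itemize}
What we add is the pointwise factorization $\mu*g_l*g_{l'}$ and the resulting
bound for arbitrary data, Theorem \ref{general}.

Section 2 contains the hypotheses and the theorems. Sections 3--6 contain the
complete proofs, which use no results of the papers cited above. Section 7
gives some consequences.

\section{Statement of results}

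\subsection{Main definitions}

From now on we work with Fourier transforms and omit the hats. The wavevector
$k$ ranges over $\X=\R^d$ for partial differential equations and over
$\X=\R^d/(2\pi\Z)^d$ for lattice equations. In both cases (\ref{intro}) becomes
the \emph{modal evolution equation}
\begin{equation}
\partial_\tau U(k,\tau)=-\frac{\ii}{\varrho}L(k)U(k,\tau)+F(U)(k,\tau),
\qquad U(k,0)=h(k).  \label{modal}
\end{equation}
We write $|\cdot|$ for Euclidean norms and the associated operator norms, and
$\|\cdot\|$ for the $L_1$ norm of a function or the mass of a measure.

\begin{condition}[linear part]\label{linear}
For almost every $k$,
\[
L(k)=\sum_a\omega_a(k)\Pi_a(k),\qquad \sum_a|\Pi_a(k)|\leq C_L ,
\]
where $a=(n,\zeta)$, $n=1,\dots,J$, $\zeta=\pm$. The $\Pi_a$ are measurable
projections with $\sum_a\Pi_a=\mathrm{Id}$ and $\Pi_a\Pi_b=0$ for $a\neq b$.
The eigenvalues are $\omega_{n,\zeta}=\zeta\omega_n$, with $\omega_n$ real,
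measurable and even.
\end{condition}

\begin{condition}[nonlinearity]\label{nonlinear}
We have $F(U)=\sum_{m=2}^{m_F}F^{(m)}(U,\dots,U)$, where
\[
F^{(m)}(U_1,\dots,U_m)(k)=\int_{\X^{m-1}}
\chi^{(m)}(k,k_1,\dots,k_m)\big(U_1(k_1),\dots,U_m(k_m)\big)
\dd k_1\cdots\mathrm{d}k_{m-1}
\]
and $k_m=k-k_1-\dots-k_{m-1}$. The $m$-linear maps $\chi^{(m)}$ depend
measurably on the wavevectors and satisfy $|\chi^{(m)}|\leq C_\chi$.
\end{condition}

These two conditions are in force throughout. Given $R>0$, we put $A=4C_LR$ and
fix any $\tau_*$ such that
\begin{equation}
0<\tau_*\leq1,\qquad 2C_LC_\chi\tau_*\sum_{m=2}^{m_F}mA^{m-1}\leq1 .
\label{time}
\end{equation}
Let $E=C([0,\tau_*],L_1(\X))$, with the norm $\|U\|_E=\max_\tau\|U(\tau)\|$.
For $\|h\|\leq R$ and every $\varrho>0$, the integral form of (\ref{modal}) has
a unique solution $\G(h)\in E$, see Section 3.

\begin{definition}[wavepacket]\label{packet}
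Fix $0<\epsilon<1$. A family $h=h(\beta,\cdot)$, $0<\beta\leq1/2$, is a
\emph{wavepacket} with band $n$ and center $k_*$ if the following holds with a
constant $C_h$ independent of $\beta$. Here $h_\zeta=\Pi_{n,\zeta}h$ and
$B_\zeta=\{k:|k-\zeta k_*|<\beta^{1-\epsilon}\}$, $\zeta=\pm$.
\begin{enumerate}
\item[(i)] $\|h\|\leq C_h$.
\item[(ii)] $\|h-h_+-h_-\|\leq C_h\beta$ and
$\int_{\X\setminus B_\zeta}|h_\zeta|\dd k\leq C_h\beta$.
\item[(iii)] The function $\omega_n$ is $C^1$ near $k_*$, and
$h_\zeta\in W^{1,1}(B_\zeta)$ with
$\int_{B_\zeta}|\nabla h_\zeta|\dd k\leq C_h\beta^{-1-\epsilon}$.
\end{enumerate}
The \emph{group velocity} of the wavepacket is $v=\nabla\omega_n(k_*)$.
\end{definition}

Since $\omega_n$ is even, the two components $h_\pm$ have the same velocity:
\begin{equation}
\nabla\omega_{n,\zeta}(\zeta k_*)=v,\qquad\zeta=\pm . \label{velocity}
\end{equation}

\subsection{Main statements}

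\begin{theorem}[superposition principle]\label{main}
Let $h_1,\dots,h_N$ be wavepackets with pairwise distinct group velocities and
with $\sum_l\|h_l\|\leq R$. Then the remainder
\begin{equation}
D=\G\Big(\sum_{l=1}^Nh_l\Big)-\sum_{l=1}^N\G(h_l) \label{D}
\end{equation}
satisfies, for all $\varrho>0$ and $0<\beta\leq1/2$,
\begin{equation}
\|D\|_E\leq C\Big[\frac{\varrho}{\beta^{1+\epsilon}}
\ln\Big(1+\frac1\varrho\Big)+\beta\Big]. \label{main1}
\end{equation}
In particular, if $\beta^2\leq C_1\varrho$, then
\begin{equation}
\|D\|_E\leq C'\frac{\varrho}{\beta^{1+\epsilon}}|\ln\beta| . \label{main2}
\end{equation}
The constants $C,C'$ are independent of $\beta$ and $\varrho$. The time
$\tau_*$ is restricted only by (\ref{time}), so it is independent of $\beta$,
$\varrho$ and $\epsilon$.
\end{theorem}

\begin{remark}
Theorem \ref{main} contains the superposition theorems of \cite{BF1} for
lattices, for partial differential equations, and for the completely degenerate
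case (Theorems 2.15, 2.19 and 2.25 of the arXiv version). Indeed, the uniform
diagonalization assumed there, with constant $C_\Xi$, gives Condition
\ref{linear} with $C_L=2JC_\Xi^2$. The bound on the susceptibilities gives
Condition \ref{nonlinear}, with the powers of $2\pi$ absorbed in $\chi^{(m)}$.
A wavepacket in the sense of \cite{BF1} satisfies Definition \ref{packet} with
the same $\epsilon$. Of the genericity conditions we retain only the one on
group velocities. The estimates in physical space follow because the inverse
Fourier transform of $D(\tau)$ is bounded by $(2\pi)^{-d}\|D(\tau)\|$.
\end{remark}

We derive Theorem \ref{main} from a statement about arbitrary data. Put
\[
K(\lambda)=\frac{\varrho}{\varrho+|\lambda|}.
\]
For nonnegative $p,q\in L_1(\X)$ let
\begin{equation}
Q_{ab}(p,q)=\int_\X\Big[\sup_{\nu\in\R}\int_\X
K\big(\omega_a(k')+\omega_b(k-k')-\nu\big)\,p(k')\,q(k-k')\dd k'\Big]\dd k .
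\label{Qab}
\end{equation}
For almost every $k$ the inner integral is continuous in $\nu$, so the supremum
is measurable. The \emph{interaction integral} of two initial data $h,h'$ is
\[
Q(h,h')=\sum_{a,b}Q_{ab}\big(|\Pi_ah|,|\Pi_bh'|\big).
\]

\begin{theorem}[remainder for arbitrary data]\label{general}
Let $h_1,\dots,h_N\in L_1(\X)$ and $\sum_l\|h_l\|\leq R$. Then for every
$\varrho>0$ the remainder (\ref{D}) satisfies
\[
\|D\|_E\leq C\sum_{l\neq l'}Q(h_l,h_{l'}),
\]
where $C$ depends only on $N$, $R$, $C_L$, $C_\chi$ and $m_F$.
\end{theorem}

\section{Integral form of the evolution equation}

We understand (\ref{modal}) as the equation
\begin{equation}
U=\ee^{-\ii\tau L/\varrho}h+\I F(U),\qquad
(\I V)(\tau)=\int_0^\tau\ee^{-\ii sL/\varrho}V(\tau-s)\dd s .
\label{integral}
\end{equation}
Our conditions give $|\ee^{-\ii sL(k)/\varrho}|\leq C_L$ and
$\|F^{(m)}(U_1,\dots,U_m)\|\leq C_\chi\prod_j\|U_j\|$. Together with
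(\ref{time}) these bounds yield
\begin{equation}
\|\I F(U)-\I F(V)\|_E\leq\tfrac12\|U-V\|_E
\quad\text{if }\|U\|_E,\|V\|_E\leq A. \label{contraction}
\end{equation}
For $\|h\|\leq R$ the right-hand side of (\ref{integral}) is therefore a
contraction of the ball of radius $A$ in $E$. The Picard iterations
\begin{equation}
U^0=0,\qquad U^{j+1}=\ee^{-\ii\tau L/\varrho}h+\I F(U^j) \label{picard}
\end{equation}
converge in $E$ to a solution $\G(h)$, and
\begin{equation}
\|\G(h)\|_E\leq2C_L\|h\| . \label{size}
\end{equation}
Uniqueness in all of $E$ follows from Gronwall's inequality.

\section{Majorants}

All convolutions in this section are taken on the group $\X\times\R$.

\begin{definition}[majorant]
Let $U\in E$ and $0\leq H\in L_1(\X\times\R)$. We write $U\prec H$ if
\[
U(k,\tau)=\int_\R\ee^{-\ii\lambda\tau/\varrho}\,w(k,\lambda,\tau)\dd\lambda
\]
for some measurable \emph{amplitude} $w$ which, for almost every $(k,\lambda)$,
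is $C^1$ in $\tau\in[0,\tau_*]$ and satisfies
\[
[w]:=\max_\tau|w|+\tau_*\max_\tau|\partial_\tau w|\leq H(k,\lambda).
\]
\end{definition}

A sum of functions is majorized by the sum of their majorants. To measure how
much of a majorant can be in resonance, we use the quantity
\[
\N(H)=\int_\X\Big[\sup_{\nu\in\R}\int_\R
K(\lambda-\nu)H(k,\lambda)\dd\lambda\Big]\dd k .
\]
It is unchanged by translations of $H$ in $k$ and in $\lambda$. Moving the
supremum inside the integral with respect to a finite measure $\mu\geq0$, we get
\begin{equation}
\N(\mu*H)\leq\|\mu\|\,\N(H). \label{ideal}
\end{equation}

To an initial value $h$ we assign the function
\begin{equation}
g_h(k,\lambda)=\frac2\varrho\sum_a|\Pi_ah(k)|\,
\mathbf 1_{[0,\varrho]}\big(\lambda-\omega_a(k)\big),\qquad
\|g_h\|\leq2C_L\|h\| . \label{g}
\end{equation}
For two initial values, $\int K(\lambda-\nu)(g_h*g_{h'})(k,\lambda)\dd\lambda$
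equals
\[
4\sum_{a,b}\int_0^1\!\!\int_0^1\!\!\int_\X
K\big(\omega_a(k')+\omega_b(k-k')+\varrho s+\varrho s'-\nu\big)
|\Pi_ah(k')|\,|\Pi_bh'(k-k')|\dd k'\dd s\dd s' .
\]
The terms $\varrho s+\varrho s'$ only shift $\nu$, and so
\begin{equation}
\N(g_h*g_{h'})\leq4Q(h,h'). \label{NQ}
\end{equation}

\begin{lemma}[operations with majorants]\label{rules}\leavevmode
\begin{enumerate}
\item[(i)] $\ee^{-\ii\tau L/\varrho}h\prec g_h$.
\item[(ii)] If $U_j\prec H_j$ for $j=1,\dots,m$, then
$F^{(m)}(U_1,\dots,U_m)\prec C_\chi H_1*\dots*H_m$.
\item[(iii)] If $U\prec H$, then $\I U\prec2C_L\tau_*H$ and
$\|\I U\|_E\leq3C_L\,\N(H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\gamma_a=(\lambda-\omega_a(k))/\varrho$.

(i) The function
$w=\varrho^{-1}\sum_a\mathbf 1_{[0,1]}(\gamma_a)\,\ee^{\ii\gamma_a\tau}\Pi_ah$
is an amplitude for $\sum_a\ee^{-\ii\tau\omega_a/\varrho}\Pi_ah$. Since
$\tau_*\leq1$, we have $[w]\leq g_h$.

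(ii) Let $w_j$ be amplitudes for $U_j$ with $[w_j]\leq H_j$. An amplitude for
the product is the integral of
$\chi^{(m)}\big(w_1(k_1,\lambda_1,\tau),\dots,w_m(k_m,\lambda_m,\tau)\big)$
over $\sum k_j=k$, $\sum\lambda_j=\lambda$. By the Leibniz rule,
\[
\big[\chi^{(m)}(w_1,\dots,w_m)\big]\leq C_\chi\prod_j[w_j]
\leq C_\chi\prod_jH_j(k_j,\lambda_j).
\]
This gives the required bound. It also justifies differentiation under the
integral wherever $H_1*\dots*H_m$ is finite, that is, almost everywhere.

(iii) Let $w$ be an amplitude for $U$ with $[w]\leq H$. By Fubini's theorem,
$\I U$ has the amplitude
\[
z=\sum_a\Pi_az_a,\qquad
z_a(\tau)=\int_0^\tau\ee^{\ii\gamma_as}w(\tau-s)\dd s ,
\]
and $|z_a|\leq\tau_*H$. Differentiating before and after the substitution
$s\mapsto\tau-s$, we obtain two formulas:
\[
\partial_\tau z_a=\ee^{\ii\gamma_a\tau}w(0)
+\int_0^\tau\ee^{\ii\gamma_as}(\partial_\tau w)(\tau-s)\dd s,
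\qquad
\partial_\tau z_a=\ii\gamma_az_a+w .
\]
The first gives $|\partial_\tau z_a|\leq H$, so that $[z]\leq2C_L\tau_*H$. The
second then gives $|\gamma_az_a|\leq2H$. Thus $(1+|\gamma_a|)|z_a|\leq3H$,
which means that
\[
|z_a(k,\lambda,\tau)|\leq3K\big(\lambda-\omega_a(k)\big)H(k,\lambda).
\]
We multiply by $|\Pi_a(k)|$, integrate in $\lambda$, sum over $a$ and integrate
in $k$. The result is $\|\I U\|_E\leq3C_L\,\N(H)$.
\end{proof}

\begin{lemma}[majorants of the iterations]\label{iterations}
Let $\|h\|\leq R$. Each iteration (\ref{picard}) satisfies
$U^j\prec\mu_j*g_h$ for some measure $\mu_j\geq0$ with $\|\mu_j\|\leq2$.
\end{lemma}

\begin{proof}
Take $\mu_0=0$. If the claim holds for $j$, then Lemma \ref{rules} gives
$U^{j+1}\prec\mu_{j+1}*g_h$ with
\[
\mu_{j+1}=\delta_0+2C_LC_\chi\tau_*\sum_{m=2}^{m_F}\mu_j*(\mu_j*g_h)^{*(m-1)} ,
\]
where $\delta_0$ is the unit mass at the origin. By (\ref{g}) we have
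$\|\mu_j*g_h\|\leq A$. Hence (\ref{time}) implies
$\|\mu_{j+1}\|\leq1+2C_LC_\chi\tau_*\sum_m2A^{m-1}\leq2$.
\end{proof}

\section{Interaction integral of two wavepackets}

Definition \ref{packet} is used only in the next lemma, which concerns the
initial data alone.

\begin{lemma}[transversality]\label{transversal}
If $h,h'$ are wavepackets with group velocities $v\neq v'$, then
\[
Q(h,h')\leq C\Big[\frac{\varrho}{\beta^{1+\epsilon}}
\ln\Big(1+\frac1\varrho\Big)+\beta\Big]
\]
with $C$ independent of $\beta$ and $\varrho$.
\end{lemma}

\begin{proof}
The expression $Q_{ab}(p,q)$ is monotone and subadditive in each argument, and
$Q_{ab}(p,q)\leq\|p\|\,\|q\|$ because $K\leq1$. In particular $Q(h,h')$ is
bounded, so we may assume that $\beta$ is smaller than a constant independent
of $\varrho$. Then $r=\beta^{1-\epsilon}$ is small, and on the torus the balls
used below can be treated as Euclidean balls.

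We first remove the tails. Let $n,k_*$ and $n',k_*'$ be the bands and centers
of $h$ and $h'$. For $\zeta=\pm$ put $f(\xi)=|h_\zeta(\zeta k_*+\xi)|$, and
extend $f$ from the ball $|\xi|<r$ by inversion:
\[
p(\zeta k_*+\xi)=
\begin{cases}
f(\xi), & |\xi|<r,\\
(2-|\xi|/r)\,f(r^2\xi/|\xi|^2), & r\leq|\xi|\leq2r,
\end{cases}
\]
with $p=0$ elsewhere. The inversion fixes the sphere $|\xi|=r$ and is
bi-Lipschitz on $r\leq|\xi|\leq2r$, uniformly in $r$. Since
$|\nabla|h_\zeta||\leq|\nabla h_\zeta|$, Definition \ref{packet} shows that
$p\in W^{1,1}(\X)$ and
\begin{equation}
\|p\|\leq C,\qquad
\|\nabla p\|\leq C(\beta^{-1-\epsilon}+r^{-1})\leq2C\beta^{-1-\epsilon}.
\label{p}
\end{equation}
Let $q$ be constructed in the same way from $h'_{\zeta'}$. By Definition
\ref{packet}(ii), $|h_\zeta|$ is at most $p$ plus a function of norm
$O(\beta)$. For $a\neq(n,\pm)$ the function $\Pi_ah=\Pi_a(h-h_+-h_-)$ has norm
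$O(\beta)$. The same holds for $h'$. Up to an error $O(\beta)$, it therefore
suffices to estimate the four terms $Q_{ab}(p,q)$ with $a=(n,\zeta)$ and
$b=(n',\zeta')$.

For fixed $k$ put
\[
P(k')=p(k')q(k-k'),\qquad \phi(k')=\omega_a(k')+\omega_b(k-k').
\]
The function $P$ vanishes outside the convex set
\[
Z=\{k':|k'-\zeta k_*|\leq2r,\ |k-k'-\zeta'k_*'|\leq2r\}.
\]
Choose a coordinate $j$ for which $c=|v_j-v_j'|/2$ is positive. By
(\ref{velocity}), once $\beta$ is small we have $|\partial_j\phi|\geq c$ on
$Z$, and $\phi$ varies by at most $1$ on $Z$, uniformly in $k$. A line $\ell$
parallel to the $j$-th axis meets $Z$ in an interval, on which we can take
$\phi$ as the variable of integration. As $K$ is even and decreases in
$|\lambda|$, we get for every $\nu$
\[
\int_{\ell\cap Z}K(\phi-\nu)\dd k_j'\leq\frac1c\int_{-1}^1K(\lambda)\dd\lambda
=\frac{2\varrho}{c}\ln\Big(1+\frac1\varrho\Big).
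\]
Also, $P\leq\int_\ell|\partial_jP|\dd k'_j$ almost everywhere on $\ell$, for
almost all $k$ and $\ell$. We multiply these two bounds and integrate over the
lines $\ell$ and over $k$:
\[
Q_{ab}(p,q)\leq\frac{2\varrho}{c}\ln\Big(1+\frac1\varrho\Big)
\big(\|\nabla p\|\,\|q\|+\|p\|\,\|\nabla q\|\big).
\]
The lemma now follows from (\ref{p}) and the same bounds for $q$.
\end{proof}

\section{Proof of the superposition theorems}

\begin{proof}[Proof of Theorem \ref{general}]
Let $U=\G(\sum_lh_l)$, $U_l=\G(h_l)$ and $V=\sum_lU_l$, so that $D=U-V$. By
(\ref{integral}) and multilinearity,
\[
D=\I F(U)-\I F(V)+\sum_{m=2}^{m_F}\;\sideset{}{'}\sum_{l_1,\dots,l_m}
\I F^{(m)}(U_{l_1},\dots,U_{l_m}),
\]
where the prime means that $l_1,\dots,l_m$ are not all equal. By (\ref{size}),
both $U$ and $V$ have norm at most $A$. Hence (\ref{contraction}) gives
\begin{equation}
\|D\|_E\leq2\sum_{m=2}^{m_F}\;\sideset{}{'}\sum_{l_1,\dots,l_m}
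\big\|\I F^{(m)}(U_{l_1},\dots,U_{l_m})\big\|_E . \label{cross}
\end{equation}

Take one term of this sum, and let $l\neq l'$ be two of its indices. Replace
each solution by its $j$-th iteration. Convolution is commutative, so Lemmas
\ref{iterations} and \ref{rules}(ii) give
\[
F^{(m)}(U^j_{l_1},\dots,U^j_{l_m})\prec\mu*g_{h_l}*g_{h_{l'}},
\qquad\|\mu\|\leq4C_\chi A^{m-2},
\]
where the measure $\mu\geq0$ collects all the other factors. By Lemma
\ref{rules}(iii), (\ref{ideal}) and (\ref{NQ}),
\[
\big\|\I F^{(m)}(U^j_{l_1},\dots,U^j_{l_m})\big\|_E
\leq3C_L\|\mu\|\,\N(g_{h_l}*g_{h_{l'}})
\leq48\,C_LC_\chi A^{m-2}\,Q(h_l,h_{l'}).
\]
It remains to let $j\to\infty$ and to insert the result in the finite sum
(\ref{cross}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{general} and Lemma \ref{transversal} give (\ref{main1}). If
$\beta^2\leq C_1\varrho$ and $\beta\leq1/2$, then
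$\ln(1+1/\varrho)\leq\ln(1+C_1\beta^{-2})\leq C|\ln\beta|$ and
$\beta\leq C_1\varrho/\beta$. This proves (\ref{main2}).
\end{proof}

\section{Examples and generalizations}

\subsection{Fermi--Pasta--Ulam equation}

Consider the chain
\begin{align*}
\partial_\tau x_n&=\varrho^{-1}(y_n-y_{n-1}),\\
\partial_\tau y_n&=\varrho^{-1}(x_{n+1}-x_n)+\alpha_2(x_{n+1}-x_n)^2
+\alpha_3(x_{n+1}-x_n)^3,\qquad n\in\Z .
\end{align*}
Its symbol $L(k)$ is Hermitian with eigenvalues $\pm\omega(k)$, where
$\omega(k)=2|\sin(k/2)|$, and its coefficients $\chi^{(2)},\chi^{(3)}$ are
bounded. The group velocity $\operatorname{sign}(k)\cos(k/2)$ is one-to-one on
$(-\pi,\pi]\setminus\{0\}$. Thus Theorem \ref{main} applies to any wavepackets
with distinct nonzero centers. When $\alpha_2\neq0$ the quadratic term
generates the zeroth harmonic, which is resonant because $\omega(0)=0$. The
non-resonance condition of \cite{BF1} then fails, but Theorem \ref{main} is
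unaffected.

\subsection{Semilinear wave equation}

For $\omega(k)=|k|$ all harmonics of a wavepacket are resonant, and \cite{BF1}
uses a separate argument for nonlinearities with terms of odd degree only.
Theorem \ref{main} applies directly to every nonlinearity satisfying Condition
\ref{nonlinear}, provided that the centers are nonzero and the directions
$k_{*l}/|k_{*l}|$ are distinct.

\subsection{Positions of the wavepackets}

A spatial shift of the $l$-th wavepacket by $r_l$ multiplies $h_l$ by
$\ee^{-\ii k\cdot r_l}$. This changes neither $\|h_l\|$ nor $Q(h_l,h_{l'})$. By
Theorem \ref{general} and Lemma \ref{transversal}, the estimates (\ref{main1})
and (\ref{main2}) hold for the shifted data with constants independent of
$r_1,\dots,r_N$. Such uniformity was proved for generic particle-like
wavepackets in \cite{BF3}.

\section{Notations}

\noindent
\begin{tabular}{@{}ll}
$\X$ & space of wavevectors, $\R^d$ or $\R^d/(2\pi\Z)^d$\\
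$\omega_a$, $\Pi_a$ & eigenvalues and projections of $L$, Condition \ref{linear}\\
$\G$, $\I$ & solution operator and Duhamel's integral, Section 3\\
$K$, $Q$ & resonance weight and interaction integral, Section 2.2\\
$U\prec H$, $\N(H)$ & majorization and the resonant mass of a majorant, Section 4\\
$g_h$ & majorant of the linear evolution of $h$, see (\ref{g})
\end{tabular}

\end{document}
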